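\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\bib}[1]{\par\smallskip\noindent[#1]}

\title{The Critical Birth Rate and Complete Convergence for\\
Diploid Branching Particle Systems with Rapid Stirring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study particle systems on $\eps\Z^d$ in which a birth needs a male and a female parent and particles are stirred at rate $\eps^{-2}$. F.~Yu showed that they have a nontrivial stationary distribution when the birth rate is large and $\eps$ is small. We find the limit of the critical birth rate and determine the long-time behaviour on both sides of it. For lily-pad stirring the limit is the only birth rate at which the limiting PDE has a standing wave. It lies between $4.23$ and $4.36$, strictly below the value $9/2$ for individual stirring. For every birth rate at least $\eps^a$ below the limit the population dies out, where $a>0$ depends only on $d$. For every birth rate at least $\eps^a$ above it, complete convergence holds from all initial configurations, so the nontrivial stationary distribution is unique. The proof also covers the sexual reproduction model of Durrett and Neuhauser, and solves the uniqueness problem posed for that model in Durrett's Wald lectures.
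\end{abstract}

\section{Introduction and Overview}

The diploid branching particle model of [Yu 2005] describes a population with two sexes on a lattice. Two kinds of rapid stirring are considered there. Under lily-pad stirring the occupants of a site travel together, and under individual stirring they travel separately. The main theorem on these models gives a nontrivial stationary distribution when the birth rate $\beta$ is sufficiently large and the stirring is sufficiently fast. For lily-pad stirring, the proof needs $\beta$ of order $100$. The later paper [Yu 2007] notes that no available theorem identifies the critical value for lily-pad stirring, and estimates it numerically.

The closest one-sex model is the sexual reproduction model of [Durrett and Neuhauser 1994], whose critical value tends to $9/2$. Yu observed that their survival argument carries over to individual stirring. These results give existence of a nontrivial stationary distribution but not uniqueness. Problem 4 of [Durrett 2009] asks for uniqueness in the one-sex model when $\beta>9/2$ and stirring is fast. To our knowledge it has remained open. Convergence theorems are known for certain long-range systems [Durrett and M{\o}ller 1991], [Durrett 1992] and for a class of voter model perturbations [Cox and Perkins 2014]. The preprint [Durrett 2026] addresses the discontinuity of the transition in one-dimensional one-sex models; we do not use its results.

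In this work we treat all three models, in every dimension. We locate the critical value up to an error $\eps^a$, and find the limit law from every initial configuration for all birth rates outside this window. We do not determine what happens inside the window. In particular we make no claim about continuity of the transition at fixed $\eps$, and we do not expect our exponent $a$ to be optimal.

Section 2 describes the models and states the results. Section 3 constructs the standing wave and perturbs it in the manner of [Fife and McLeod 1977]. Section 4 gives a total variation form of the duality argument of [Durrett and Neuhauser 1994]. It yields the key estimate: near a stable equilibrium, the density of disagreements between two coupled copies of the process contracts. Section 5 shows that a block condition ($*$) forces two copies to agree in a growing cone. Using blocks to force agreement goes back to [Durrett and M{\o}ller 1991] and [Durrett 1992]. Our path-counting proof adapts a device from [Dirr et al.\ 2010] and [Grimmett and Holroyd 2010]. Section 6 verifies ($*$), and Section 7 completes the proof.

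\section{The Particle Models}

\subsection{Description of the Models}

In the two-sex models each site of $\eps\Z^d$ has a male nest and a female nest, and a nest holds at most one particle. Particles die at rate $1$. An empty nest at $x$ is filled at rate $\lambda$ times the number of nearest neighbours of $x$ that hold both a male and a female. We put $\beta=2d\lambda$.

\begin{itemize}
\item {\bf Lily-pad stirring.} Each unordered pair of neighbouring sites exchanges its entire contents at rate $\eps^{-2}$.
\item {\bf Individual stirring.} Each such pair exchanges the contents of its male nests at rate $\eps^{-2}$, and independently those of its female nests at rate $\eps^{-2}$.
\item {\bf One-sex model.} Each site has one nest. Particles die at rate $1$ and neighbours are exchanged at rate $\eps^{-2}$. At rate $\beta$, site $x$ draws distinct $y,z\in\Z^d\setminus\{0\}$ from a fixed finitely supported law, and is filled if $x+\eps y$ and $x+\eps z$ are both occupied.
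\end{itemize}
Taking $y,z$ to be two random nearest neighbours of $0$ gives the model in Problem 4 of [Durrett 2009]. A \emph{parental pair} is a pair of particles so placed that they can fill some nest, should it be empty.

We build all copies of a process from the same Poisson processes of death, birth and stirring marks. This coupling is monotone in the initial configuration and in $\beta$. Write $\zero$ and $\one$ for the empty and full configurations. The process $\bar\xi_t$ started from $\one$ converges in law to the upper invariant measure $\nu$, which dominates every stationary distribution. Let $\beta_c(\eps)=\inf\{\beta:\nu\ne\delta_\zero\}$.

\subsection{The Limiting PDE for Lily-pad Stirring}

Let $m$ be the density of either sex and $v$ the density of doubly occupied sites. The limiting PDE for lily-pad stirring is
\begin{equation}\label{eq:pde}
\partial_t m=\Delta m-m+\beta(1-m)v,\qquad
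\partial_t v=\Delta v-2v+2\beta(m-v)v .
\end{equation}
This is system (10) of [Yu 2007], with $u=2m-v$ and $c=\beta$. For $\beta>4$ let
\[
\rho=\rho(\beta)=\tfrac12\bigl(1+\sqrt{1-4/\beta}\,\bigr).
\]
The constant solutions are $(0,0)$, $(\rho,\rho^2)$ and $(1-\rho,(1-\rho)^2)$. A \emph{standing wave} is a time-independent solution on $\R$ that decreases from $(\rho,\rho^2)$ at $-\infty$ to $(0,0)$ at $+\infty$.

\begin{THM}\label{thm:wave}
There is exactly one $\beta>4$ for which \eqref{eq:pde} has a standing wave. This value $\beta_{\rm lily}$ satisfies $4.23<\beta_{\rm lily}<4.36$.
\end{THM}

\subsection{Extinction and Complete Convergence}

Let $\beta_*=\beta_{\rm lily}$ for lily-pad stirring, and $\beta_*=9/2$ for the other two models. Let $\Omega_\infty$ be the event that births occur at arbitrarily large times. For a finite initial population, this is almost surely the event of survival.

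\begin{THM}\label{thm:main}
Fix $d\ge1$ and one of the three models, and let $a=1/(300d)$. There is $\eps_0>0$ such that the following hold for all $\eps<\eps_0$.
\begin{enumerate}
\item[(i)] If $\beta\le\beta_*-\eps^a$, then from any initial configuration each site is almost surely empty at all large times. Thus $\nu=\delta_\zero$. For a finite initial population, $P(\xi_t\ne\zero)$ decays exponentially in $t$.
\item[(ii)] If $\beta\ge\beta_*+\eps^a$, then $\nu\neq\delta_\zero$, and for every initial configuration $\eta$,
\[
\xi_t\Rightarrow P^\eta(\Omega_\infty)\,\nu+\bigl(1-P^\eta(\Omega_\infty)\bigr)\,\delta_\zero
\qquad\text{as }t\to\infty .
\]
Moreover $P^\eta(\Omega_\infty)>0$ if $\eta$ contains a parental pair. Every stationary distribution is a mixture of $\nu$ and $\delta_\zero$, and $\nu$ is the only one that gives no mass to $\zero$.
\item[(iii)] As $\eps\to0$, the $\nu$-probability that a given nest is occupied differs from $\rho(\beta)$ by $o(1)$, uniformly in $\beta\ge\beta_*+\eps^a$.
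\end{enumerate}
\end{THM}

\begin{COR}
For small $\eps$ we have $|\beta_c(\eps)-\beta_*|\le\eps^a$. In particular, the critical value for lily-pad stirring is strictly smaller than that for individual stirring.
\end{COR}

This confirms an ordering seen numerically in [Yu 2007]. For $d=2$ it places the limiting critical $\lambda$ for lily-pad stirring in $(1.057,1.09)$, so the numerical estimate $[1.114,1.115]$ in Table 1 of that paper is somewhat too high.

\subsection{A Change of Scale}\label{sec:scale}

From now on we divide all rates by $\beta$ and rescale space. With
\[
\mu=1/\beta,\qquad N=1/(\eps\sqrt\beta),
\]
the lattice is $N^{-1}\Z^d$, the stirring rate is $N^2$, the death rate is $\mu$, and each nest receives birth marks at total rate $1$. We also allow $\mu=0$. Put $\mu_*=1/\beta_*$, and regard $\rho$ as the larger root of $\rho(1-\rho)=\mu$.

We identify the state of a site with a vector in $\{0,1\}^k$. This is $(\xi^1,\xi^2,\xi^1\xi^2)$ for lily-pad stirring, $(\xi^1,\xi^2)$ for individual stirring, and $\xi$ for the one-sex model. The corresponding reaction terms $F=F_\mu$ are
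\begin{align*}
F(m_1,m_2,v)&=\bigl(-\mu m_1+(1-m_1)v,\ -\mu m_2+(1-m_2)v,\ -2\mu v+(m_1+m_2-2v)v\bigr),\\
F(m_1,m_2)&=\bigl(-\mu m_1+(1-m_1)m_1m_2,\ -\mu m_2+(1-m_2)m_1m_2\bigr),\\
F(m)&=f(m):=-\mu m+m^2(1-m).
\end{align*}
Let $\Gamma(m)$ be $(m,m,m^2)$, $(m,m)$ and $m$ respectively. Inequalities between vectors are componentwise, and a scalar stands for a vector with equal entries. Direct computation gives the following facts.
\begin{enumerate}
\item[(F1)] If $u_i\in[0,1]$, then $F_i(u)$ is nondecreasing in the other coordinates. The cube $[0,1]^k$ is invariant under $\dot u=F(u)$.
\item[(F2)] $F(\Gamma(m))=f(m)\Gamma'(m)$, and $\partial_\mu F(u)=-Du$ for a positive diagonal matrix $D$.
\item[(F3)] For $0\le\mu<1/4$, the eigenvalues of $F'(\Gamma(\rho))$ are among the negative numbers $\rho(1-2\rho)$, $-(\mu+\rho^2)$, $-2(\mu+\rho^2)$. The eigenvalues of $F'(0)$ are among $-\mu,-2\mu$.
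\end{enumerate}
These Jacobians have nonnegative off-diagonal entries. Hence there are positive vectors $p$ (for $\mu>0$) and $q$, continuous in $\mu$, with $F'(0)p<0$ and $F'(\Gamma(\rho))q<0$.

By (F1), if $u\in[0,1]^k$ and $\phi$ is bounded, then $F_i(\phi)-F_i(u)\le C\sum_j(\phi_j-u_j)^+$ whenever $\phi_i\ge u_i$. The symmetric bound holds too. So the usual comparison principle applies to bounded sub- and supersolutions of $\partial_tu=\Delta u+F(u)$, provided one of the two takes values in the cube. The same is true for the lattice Laplacian $\Delta_N$.

The positive constants $C,c$ may change from line to line. Unless we say otherwise, they do not depend on $N$, $\mu$ or the configuration.

\section{Analysis of the PDE}

We begin with a lemma that turns a change in $\mu$ into a strict inequality.

\begin{LEM}\label{lem:slack}
Let $0<\mu_0<1/4$, and let $U:\R\to(0,1]^k$ be nonincreasing with $U(+\infty)=0$. For each sufficiently small $\kappa>0$ there is $c>0$ such that, for all small $h>0$,
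\[
F_{\mu_0-h}(U-\kappa hp)\ge F_{\mu_0}(U)+ch,\qquad
F_{\mu_0+h}(U+\kappa hp)\le F_{\mu_0}(U)-ch .
\]
\end{LEM}

\begin{proof}
We have $F_{\mu_0\mp h}(U\mp\kappa hp)-F_{\mu_0}(U)=\pm h\,(DU-\kappa F'_{\mu_0}(U)p)+O(h^2)$. On some right half-line, $-F'_{\mu_0}(U)p$ is bounded below by a positive constant. On its complement the same is true of $DU$.
\end{proof}

\subsection{The Standing Wave}

We use the following existence theorem [Volpert et al.\ 1994, Chapter 3, Theorem 3.2]. Let $u_+<u_-$ be zeros of a smooth vector field $G$ whose Jacobian has nonnegative off-diagonal entries on the box $[u_+,u_-]$. Suppose the eigenvalues of $G'(u_\pm)$ have negative real parts. Suppose $G$ has finitely many other zeros in the box, and that at each of them $G'$ is irreducible and has an eigenvalue with positive real part. Then $U''+\sigma U'+G(U)=0$ has, for a unique $\sigma$, a monotone solution with $U(\pm\infty)=u_\pm$.

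\begin{proof}[Proof of Theorem \ref{thm:wave}]
We work with the lily-pad system, restricted to $m_1=m_2=m$.

\step{Step 1: Travelling waves.}
Let $0<\mu<1/4$. The only zero of $F$ between $0$ and $\Gamma(\rho)$, other than these two, is $\Gamma(1-\rho)$. There the Jacobian is irreducible and has the eigenvalue $f'(1-\rho)>0$. So there is a wave $U=(m,m,v)$ from $\Gamma(\rho)$ to $0$, with speed $\sigma(\mu)$. The strong maximum principle, applied to each coordinate of $-U'$, gives $U'<0$.

Let $\phi$ be smooth with bounded derivatives and with limits at $\pm\infty$. We claim:
\begin{enumerate}
\item[(a)] If $\phi''+\sigma'\phi'+F(\phi)\ge0$, $\sup\phi<\Gamma(\rho)$, $\phi(+\infty)<0$, and $\phi_1>0$ somewhere, then $\sigma(\mu)\ge\sigma'$.
\item[(b)] If $\phi''+\sigma'\phi'+F(\phi)\le0$, $\inf\phi>0$, $\phi(-\infty)>\Gamma(\rho)$, and $\phi_1<\rho$ somewhere, then $\sigma(\mu)\le\sigma'$.
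\end{enumerate}
In case (a), $\phi\le U(\cdot-x_0)$ for some $x_0$. By comparison, $\phi(y)\le U(y-x_0+(\sigma'-\sigma)t)$ for all $t\ge 0$. If $\sigma'>\sigma$, letting $t\to\infty$ gives $\phi\le0$, a contradiction. Case (b) is symmetric.

\step{Step 2: The speed is continuous and has at most one zero.}
Fix $\mu_0$ with wave $U$ and speed $\sigma_0$, and fix $\theta>0$. Let $V$ be a smooth positive vector function, equal to $q$ near $-\infty$ and to $p$ near $+\infty$. For $\phi=U-\delta V$ and $\sigma'=\sigma_0-\theta$,
\[
\phi''+\sigma'\phi'+F_{\mu_0}(\phi)=-\theta U'-\delta\bigl(V''+\sigma'V'+F'_{\mu_0}(U)V\bigr)+O(\delta^2).
\]
Outside a compact interval the bracket is at most $-c$. On that interval $-\theta U'\ge c$. So for small $\delta$ the expression is bounded below by a positive constant, and this persists for $\mu$ near $\mu_0$. By (a), $\sigma(\mu)\ge\sigma_0-\theta$ for such $\mu$. Using $U+\delta V$ and (b) gives $\sigma(\mu)\le\sigma_0+\theta$. Thus $\sigma$ is continuous.

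If $\sigma(\mu_0)=0$, then Lemma \ref{lem:slack} lets us apply (a) and (b) to $U\mp\kappa hp$, with a small $\sigma'$ of the appropriate sign. We get $\sigma(\mu_0-h)>0>\sigma(\mu_0+h)$ for all small $h$. A continuous function that changes sign in this way at every zero has at most one zero.

\step{Step 3: The speed takes both signs.}
In terms of $w=v-m^2$, the wave equations are
\begin{equation}\label{eq:mw}
m''+\sigma m'+f(m)+(1-m)w=0,\qquad
w''+\sigma w'+2(m')^2-2(\mu+v)w=0 .
\end{equation}
Since $w(\pm\infty)=0$ and $m'\ne0$, the maximum principle gives $w>0$. Regard $w$ as a function of $m\in(0,\rho)$. Multiplying the first equation by $m'$ and integrating gives
\begin{equation}\label{eq:energy}
\sigma\int (m')^2dx=\int_0^\rho f\,dm+\int_0^\rho(1-m)w\,dm,
\qquad \int_0^\rho f\,dm=\frac{\rho^3(3\rho-2)}{12}.
\end{equation}
When $\mu=2/9$ we have $\rho=2/3$, so $\sigma(2/9)>0$.

Next take $\mu=6/25$, so that $\rho=3/5$. Put $\omega^2=27/175$, $z=(1+e^{\omega x})^{-1}$ and $y=z(1-z)$, with $\omega>0$. Consider the decreasing profile
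\[
m=\tfrac35z,\qquad w=\tfrac9{175}\,y,\qquad v=m^2+w .
\]
Since $z''=\omega^2y(1-2z)$,
\[
m''+f(m)+(1-m)w=\frac y{875}\bigl[81(1-2z)+63(3z-2)+(45-27z)\bigr]=0 .
\]
Since $y''=\omega^2y(1-6y)$,
\[
v''+F_3=w''+2(m')^2-2(\mu+v)w=w\bigl[\omega^2(1+8y)-2\mu-2v\bigr]<0,
\]
because $y\le1/4$ and $3\omega^2=81/175<2\mu$. So this profile is a stationary supersolution. Lemma \ref{lem:slack} and (b) give $\sigma(6/25+h)<0$ for all small $h$. Hence $\sigma$ has exactly one zero $\mu_*$, and $2/9<\mu_*\le6/25$.

\step{Step 4: Bounds on the zero.}
Take $\mu=\mu_*$, so that $3/5\le\rho<2/3$. By \eqref{eq:energy},
\[
A:=\int_0^\rho(1-m)w\,dm=\frac{\rho^3(2-3\rho)}{12}.
\]
The function $\psi=-m'$ satisfies $\psi''=(\mu+v)\psi-(1-m)(2m\psi-w')$. Multiply the second equation of \eqref{eq:mw} by $\psi$ and integrate by parts. Using $-\int(1-m)ww'\,dx=\frac12\int w^2\psi\,dx$, we find
\[
\int_0^\rho\bigl(\mu+2m-m^2+\tfrac32w\bigr)w\,dm=2\int_0^\rho\psi^2dm=4\int_0^\rho m\bigl(f+(1-m)w\bigr)dm .
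\]
The last equality holds because $d(\psi^2)/dm=-2(f+(1-m)w)$. Rearranging,
\[
B:=\int_0^\rho\bigl(\mu-2m+3m^2+\tfrac32w\bigr)w\,dm=4\int_0^\rho mf\,dm=\frac{\rho^4(8\rho-5)}{15}.
\]

With $r=1-\rho\le2/5$ we have $\psi^2\le-2\int_0^rf=r^3(2-3r)/6<0.0086$. Evaluating \eqref{eq:mw} at the maximum of $w$ gives $w\le\max\psi^2/\mu<1/18$. By convexity, $\mu-2m+3m^2+\frac1{12}\le1-m$ on $[0,2/3]$. Therefore $B\le A$, that is, $32\rho^2-5\rho-10\le0$. This gives $\rho<0.6426$, so $\mu>0.229$ and $\beta_{\rm lily}<4.36$.

Since $\mu>97/432$, we have $\mu-2m+3m^2\ge-(1-m)/6$ for all $m$. Therefore $B\ge-A/6$, that is, $192\rho^2-135\rho+10\ge0$. This gives $\rho>0.6189$ and $\beta_{\rm lily}>4.23$.
\end{proof}

For the other two models, $U(x)=\Gamma\bigl(\frac23(1+e^{\sqrt2x/3})^{-1}\bigr)$ is a standing wave at $\mu_*=2/9$. So in every model we have a standing wave $U$ at some $\mu_*\in[2/9,6/25]$, with $\rho_*:=\rho(\beta_*)\ge3/5$. By (F3), both limits of $U$ are hyperbolic equilibria of $U''+F(U)=0$. Hence $U$ and its derivatives converge exponentially fast at $\pm\infty$.

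\subsection{Lower and Upper Profiles}

For the rest of this work we put
\begin{equation}\label{eq:scales}
L=N^{1/(125d)},\qquad h=L^{-1/2},\qquad s=1/L .
\end{equation}
We call $0\le\mu\le\mu_*-h$ the \emph{survival case} and $\mu_*+h\le\mu\le1/4$ the \emph{extinction case}.

\begin{LEM}\label{lem:profile}
For large $N$ there is a smooth $\Psi:\R\to\R^k$, constant on $(-\infty,-L]$ and bounded with three derivatives uniformly in $N$, with the following properties.
\begin{itemize}
\item In the survival case, $\Psi$ is nonincreasing, $\Gamma(0.55)\le\Psi(-L)\le\Gamma(\rho_*)$, $\Psi(L)\le0$, and $\Psi''+F_{\mu_*-h}(\Psi)\ge ch$.
\item In the extinction case, $\Psi$ is nondecreasing, $ch\le\Psi(-L)\le\Gamma(0.2)$, $\Psi(L)\ge1$, and $\Psi''+F_{\mu_*+h}(\Psi)\le-ch$.
\end{itemize}
\end{LEM}

\begin{proof}
Let $\theta$ be smooth and nondecreasing with bounded derivatives, equal to $y$ for $y\ge-L/2$ and constant for $y\le-L$. Replacing $U(\pm y)$ by $U(\pm\theta(y))$ changes it and its derivatives by $O(e^{-cL})$. In the survival case take $\Psi=U\circ\theta-\kappa hp$ and apply Lemma \ref{lem:slack}.

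In the extinction case let $\chi$ increase smoothly from $\rho_*$ on $(-\infty,1/2]$ to $1$ on $[1,\infty)$, and take
\[
\Psi(y)=U(-\theta(y))+\kappa hp+\Gamma(\chi(y/L))-\Gamma(\rho_*).
\]
For $y\le L/2$, Lemma \ref{lem:slack} applies. For $y\ge L/2$ we have $\Psi=\Gamma(m)+\kappa hp+O(e^{-cL})$ with $m\in[\rho_*,1]$, and $\Psi''=O(L^{-2})$. By (F2), $F_{\mu_*}(\Gamma(m))\le0$ for such $m$. Thus $F_{\mu_*+h}(\Psi)\le-hD\Gamma(m)+C\kappa h+O(h^2)$, which is at most $-ch$ if $\kappa$ is small.
\end{proof}

\section{Convergence Estimates}

Let $P_t=e^{t\Delta_N}$, and let $S_t$ be the semigroup of $\partial_tu=\Delta_Nu+F_\mu(u)$ on functions with values in the cube. We use the standard bounds
\begin{gather*}
\|S_tu-P_tu\|_\infty\le Ct,\qquad \|S_tu-S_tu'\|_\infty\le e^{Ct}\|u-u'\|_\infty,\\
\|P_t(x,\cdot)-P_t(y,\cdot)\|_1\le C|x-y|/\sqrt t,\qquad P_t(x,y)\le C/(N\sqrt t).
\end{gather*}

Call the units moved by stirring \emph{carriers}. They are nests under individual stirring and sites otherwise. An \emph{influence path} runs forward in time on carriers. It must follow every stirring mark that it meets, and it may jump from a parent to the child at a birth mark. The state of a carrier at time $t$ is determined by the marks and initial states along the paths that end there. If two coupled processes disagree at a carrier, they disagree all along some path ending there.

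\begin{LEM}\label{lem:local}
Let $N\ge1$. The expected number of influence paths over $[0,t]$ that start (or end) at a given carrier and have diameter at least $r$ is at most $Ce^{Ct-r}$.
\end{LEM}

\begin{proof}
The expected number is at most $e^{Ct}$ times the probability that a single walk has diameter at least $r$. This walk has generator $\Delta_N$, plus jumps of size $O(1/N)$ at a bounded rate. Its exponential moments of any fixed order are at most $e^{Ct}$, so Doob's inequality gives the bound.
\end{proof}

\begin{LEM}\label{lem:mf}
Fix $t\ge1$, and let $0\le\mu\le1/4$. Let $\xi,\xi'$ start from configurations $\eta\le\eta'$. The following hold with constants depending on $t$.
\begin{enumerate}
\item[(a)] $|E\xi_t(x)-S_t\eta(x)|\le CN^{-1/16}$. For $x\ne y$, the covariance of any coordinates of $\xi_t(x)$ and $\xi_t(y)$ is $O(N^{-1/16})$.
\item[(b)] There is $K\ge0$, not depending on $\eta,\eta'$, with $\sum_yK(y)\le CN^{-1/32}$ and
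\[
P(\xi_t(x)\ne\xi'_t(x))\le\sum_{i=1}^k(S_t\eta'-S_t\eta)_i(x)+\sum_yK(y-x)1_{\{\eta(y)\ne\eta'(y)\}} .
\]
\end{enumerate}
\end{LEM}

\begin{proof}
{\bf a. The dual and the ideal dual.}
Follow the influence paths backwards from the carriers at one or two sites. This gives particles $X_i$ on distinct carriers, moved by stirring. At a birth mark, new particles are placed on the parent carriers. If one of these is already in use, we say that a collision occurs. Let $\zeta$ be the first collision time. Until $\zeta$, the genealogy and the times and types of the birth and death marks can be read from a marked branching process $\mathcal T$ that is independent of the stirring. Its final size $n$ has bounded moments of all orders.

The \emph{ideal dual} has the same $\mathcal T$. Its particles $Y_i$ are independent walks with generator $\Delta_N$, and a new particle starts at the position of its creator. Give the leaves their states in $\eta$ and apply the marks. Conditioning on the first mark shows that the expected state at the root is $S_t\eta(x)$. Different roots give independent states.

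\step{b. Collisions are rare.}
Let $r_0\ge1$ be the range of the interaction in lattice steps. Call a particle \emph{crowded} if another is within $r_0$ steps. Given $\mathcal T$, let $Z$ be the first coordinate of $N(X_i-X_j)$, from the time when both particles exist until $t\wedge\zeta$. It is a martingale with nonzero jumps of size at most $2$, at a rate between $2N^2$ and $CN^2$. The drift of $\sqrt{1+Z^2}$ is therefore nonnegative, and at least $cN^2$ when $|Z|\le r_0$. The expected increase of $\sqrt{1+Z^2}$ is at most $CN$. So the expected total crowded time, given $\mathcal T$, is at most $Cn^2/N$. A collision needs a birth mark on a crowded particle, so $P(\zeta\le t)\le C/N$.

Let $Y_i$ copy the jumps of $X_i$ when $X_i$ is not crowded, and use independent clocks otherwise. Along a line of descent, $X-Y$ is a sum of at most $n$ offsets of size $O(1/N)$ and a martingale. The variance of the martingale is at most $C$ times the expected crowded time. Thus $E(|X_i-Y_i|^2\mid\mathcal T)\le Cn^2/N$ at any fixed time, if we stop at $\zeta$.

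\step{c. An exact coupling of the leaves.}
Let $\delta=N^{-1/2}$ and $r=N^{-1/8}$. With probability $1-O(r)$ there is no birth or death mark in the last $r$ units of time. Given such a $\mathcal T$, two ideal particles are within $4r$ of each other at time $t-\delta$ with probability at most $Cr/\sqrt r=CN^{-1/16}$. Also $|X_i-Y_i|\le r$ at that time, except with probability $Cn^2N^{-3/4}$.

Outside these events and $\{\zeta\le t\}$, the $X_i$ are $2r$ apart at time $t-\delta$. They then move as independent walks until one of them has travelled $r/2$, which has probability at most $Cn\delta/r^2$. The laws at time $t$ of independent walks started from the $X_i$ and from the $Y_i$ differ in total variation by at most $C\sum_i|X_i-Y_i|/\sqrt\delta$. Averaging these bounds, we can couple the two duals so that, with probability $1-O(N^{-1/16})$, there is no collision and their marked trees and leaf positions are identical. This proves (a).

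\step{d. Disagreements.}
The ideal root states for $\eta$ and $\eta'$ are ordered, so they differ with probability at most the first sum in (b). If the coupling fails, a disagreement at $x$ requires the true dual to reach a site where $\eta\ne\eta'$. Let $K(y)$ be the probability that the coupling for $x=0$ fails and the true dual contains a carrier at $y$ at time $t$. The size of the true dual is dominated by a branching process, so Cauchy--Schwarz gives $\sum K\le CN^{-1/32}$. Translation invariance now gives (b).
\end{proof}

We draw two consequences. Recall the scales \eqref{eq:scales}, and write $B(x,r)$ for a Euclidean ball.

\begin{LEM}\label{lem:onestep}
For any initial configuration $\eta$, with probability at least $1-CL^{5d/2+2}N^{-1/16}$ we have $|P_s\xi_1-S_1P_s\eta|\le Cs$ throughout $B(0,25dL)$.
\end{LEM}

\begin{proof}
By Lemma \ref{lem:mf}(a), $P_s\xi_1(x)$ has mean within $s$ of $P_sS_1\eta(x)$. Its variance is at most $CN^{-1/16}+C/(N\sqrt s)\le CN^{-1/16}$. Both functions of $x$ are $Cs^{-1/2}$-Lipschitz. Apply Chebyshev's inequality with deviation $s$ at the $CL^ds^{-3d/2}$ points of a net of spacing $s^{3/2}$. Finally, $P_sS_1\eta=S_1S_s\eta+O(s)=S_1P_s\eta+O(s)$.
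\end{proof}

\begin{LEM}\label{lem:contract}
There is an integer $T_1$ such that the following holds for large $N$. Let $\eta\le\eta'$, and suppose that everywhere
\begin{equation}\label{eq:dense}
P_s\eta\ge\Gamma(1/2)\ \text{ (survival case)},\qquad P_s\eta'\le\Gamma(1/4)\ \text{ (extinction case)}.
\end{equation}
Then, for a kernel $K_1\ge0$ that does not depend on $\eta,\eta'$ and has $\sum K_1\le1/2$,
\[
P(\xi_{T_1}(x)\ne\xi'_{T_1}(x))\le\sum_yK_1(y-x)1_{\{\eta(y)\ne\eta'(y)\}} .
\]
\end{LEM}

\begin{proof}
In the survival case $S_s\eta\ge\Gamma(0.45)$, and $1-\rho\le2/5$. By (F2) and comparison, $S_t\eta$ and $S_t\eta'$ are trapped between $\Gamma(m_-(t))$ and $\Gamma(m_+(t))$, where $m_\pm$ solve $\dot m=f(m)$ from the values $0.45$ and $1$ at time $s$. Both $m_\pm(t)$ tend to $\rho$, uniformly in $\mu$.

The difference $W=S_t\eta'-S_t\eta$ solves $\partial_tW=\Delta_NW+J(t,x)W$, where $J$ is an average of $F'$ over the segment between the two solutions. The matrix $J$ is bounded and has nonnegative off-diagonal entries. After a fixed time $t_0$ it satisfies $Jq\le-cq$. By comparison,
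\[
W(t,\cdot)\le Ce^{-ct}\,(P_t1_{\{\eta\ne\eta'\}})\,q .
\]
Choose $T_1$ so that this contributes a kernel of mass at most $1/4$ in Lemma \ref{lem:mf}(b), and then take $N$ large.

In the extinction case $S_s\eta'\le\Gamma(0.3)$ and $1-\rho\ge1/3$. Both solutions tend to $0$ uniformly, and the same argument applies with $p$ in place of $q$.
\end{proof}

\section{A Comparison Argument: Condition ($*$)}

Cut space into boxes $Q_z=\ell z+[-\ell/2,\ell/2)^d$, $z\in\Z^d$, where $\ell$ is at least the range of the interaction. Suppose certain pairs of configurations $\eta\le\eta'$ are declared \emph{good at $z$}, and that such pairs agree on $Q_z$. Consider the following condition, with parameters $T$, $M$ and $\gamma$.

\medskip
\noindent($*$) For each $z$ and each initial pair that is good at $z$, there is an event of probability at least $1-\gamma$, determined by the marks in $\bigcup_{|z'-z|_\infty\le M}Q_{z'}\times[0,T]$, on which
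\begin{itemize}
\item the two processes agree on $Q_z$ throughout $[0,T]$, and
\item at time $T$ the pair is good at every $z'$ with $|z'-z|_\infty\le2$.
\end{itemize}

\begin{PRP}\label{prp:cone}
There is $\gamma_0=\gamma_0(d,M)>0$ such that the following hold if $(*)$ holds with $\gamma\le\gamma_0$.
\begin{enumerate}
\item[(a)] Let $R\ge1$, and let the initial pair be good at all $z$ with $|z-z_0|_\infty\le R+1$. With probability at least $1-e^{-R}$, the processes agree on $Q_z\times[nT,(n+1)T]$ for all $(z,n)$ with $|z-z_0|_1\le(R+n)/2$.
\item[(b)] If the initial pair is good at every $z$, then for each $n$ the pair at time $nT$ is good at $0$ with probability at least $1-C\gamma^c$. Here $C,c$ depend only on $d$ and $M$.
\end{enumerate}
\end{PRP}

\begin{proof}
Call $(z,n)$ \emph{closed} if the pair at time $nT$ is good at $z$ but the event in ($*$), shifted by $nT$, fails. Given the past, these events are independent for sites of one level that are more than $2M$ apart. Successive conditioning therefore gives, for any finite set $H$,
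\begin{equation}\label{eq:sparse}
P(\text{all sites of $H$ are closed})\le\gamma^{|H|/(2M+1)^d}.
\end{equation}
Write $z\sim z'$ if $|z-z'|_\infty\le1$.

\step{Step 1: Fences.}
Let $I\subset\Z^d\times\{0,1,\ldots\}$. Call $(z,n)$ a \emph{fence site} if $\{(z',n):z'\sim z\}$ meets both $I$ and its complement. Suppose that:
\begin{enumerate}
\item[(I1)] no fence site is closed;
\item[(I2)] for every $(z,n+1)$ there is $z'\sim z$ such that $(z',n)$ and $(z,n+1)$ are both in $I$ or both outside $I$;
\item[(I3)] the initial pair is good at every fence site of level $0$.
\end{enumerate}
Then the pair at time $nT$ is good at every fence site of level $n$. Indeed, if $(z,n+1)$ is a fence site, then by (I2) the cube of radius $2$ around $z$ meets both $I$ and its complement at level $n$. So it contains a fence site of level $n$. That site is good by induction and is not closed, so $z$ is good at time $(n+1)T$.

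It follows that the box of a fence site of level $n$ contains no disagreement during $[nT,(n+1)T]$. Suppose also that the initial disagreements lie in boxes with $(z,0)\in I$. We claim that during $[nT,(n+1)T]$ all disagreements lie in boxes with $(z,n)\in I$. Assume this at time $nT$. Disagreements travel along influence paths, which move between adjacent boxes, and they cannot enter fence boxes. So they stay in boxes $Q_z$ such that $(z',n)\in I$ for all $z'\sim z$. By (I2) these have $(z,n+1)\in I$, and the claim follows by induction.

\step{Step 2: Proof of (a).}
Take $z_0=0$. A \emph{free step} goes from $(z,n)$ to $(z',n\pm1)$, where $z'$ is a nearest neighbour of $z$ with $|z'|_1=|z|_1+1$. A \emph{paid step} goes from $(z,n)$ to $(z',n)$, where $z\sim y\sim z'$ for some closed $(y,n)$. Let $I$ consist of the sites that can be reached by such steps from $\{(z,0):|z|_1>R\}$.

The paid steps give (I1). Property (I3) holds, and the initial disagreements lie in $I$, because every site of level $0$ outside $I$ has $|z|_1\le R$. The free steps give (I2), except possibly when $z=0$ and $(0,n+1)\notin I$. That case is also covered if $I$ misses the cone $\{|z|_1\le(R+n)/2\}$. By Step 1, it suffices to show that $I$ misses the cone with probability at least $1-e^{-R}$.

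Suppose a self-avoiding path with $i$ free steps and $j$ paid steps reaches a site $(z,n)$ of the cone. Then $i\ge n$ and $|z|_1>R+i-2dj$. Hence
\[
j>(R+i)/(4d)\ge(R+n)/(4d).
\]
In particular the path has length at most $(4d+1)j$. There are at most $C^j$ such paths ending at $(z,n)$, counting the choices of the closed sites. Each closed site serves at most $3^d$ paid steps. By \eqref{eq:sparse},
\[
P((z,n)\in I)\le\sum_{j>(R+n)/(4d)}(C\gamma^c)^j .
\]
For small $\gamma_0$, the sum of these bounds over the cone is at most $e^{-R}$.

\step{Step 3: Proof of (b).}
Now let free steps go from $(z,n)$ to $(z+e_1,n\pm1)$, and let paths start from any $(z,n)$ with $z_1\ge1$. Then (I1)--(I3) hold. A path to $(0,n)$ has $j\ge(1+i)/2$, so the same count gives $P((0,n)\in I)\le C\gamma^c$. If $(0,n)\notin I$, then it is a fence site because $(e_1,n)\in I$. It is therefore good.
\end{proof}

\section{Verification of Condition ($*$)}

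\subsection{Stirring Fast Compared with Births}

Take $\ell=L$. Say that $\eta\le\eta'$ is good at $z$ if $\eta=\eta'$ on $B(Lz,2dL)$ and, for all $x$,
\begin{align*}
&P_s\eta(x)\ge\Psi(|x-Lz|-10dL)&&\text{in the survival case},\\
&P_s\eta'(x)\le\Psi(|x-Lz|-10dL)\ \text{ and }\ \eta=\zero&&\text{in the extinction case}.
\end{align*}
Since $P_s$ puts mass at most $Ce^{-L}$ beyond distance $L$, Lemma \ref{lem:profile} gives simple examples. In the survival case, a pair is good at $z$ if $\eta$ is full on $B(Lz,12dL)$. In the extinction case, $(\zero,\eta')$ is good at $z$ if $\eta'$ is empty on that ball.

\begin{PRP}\label{prp:fast}
In both cases $(*)$ holds with $M=32d$ and with $\gamma\to0$ as $N\to\infty$, uniformly in $\mu$.
\end{PRP}

\begin{proof}
Take $z=0$. Let $T$ be the least multiple of $T_1$ exceeding $10dL^2$. Let $\xi^-$ and $\xi^+$ start from $\eta$ and $\eta'$ in $B(0,30dL)$, with all sites outside this ball held empty for $\xi^-$ and full for $\xi^+$. Then $\xi^-\le\xi\le\xi'\le\xi^+$. The event in ($*$) will be defined through $\xi^\pm$ and the marks near the ball, so it has the required range. We write the proof for the survival case. For the extinction case, reverse the inequalities in Step 1 and apply them to $\xi^+$.

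\step{Step 1: The good region spreads.}
For $0\le t\le T$ let
\[
\phi(t,x)=\Psi(|x|-10dL-t/L).
\]
This function is constant on $B(0,9dL)$, and $\phi\le0$ outside $B(0,22dL)$. We have $\partial_t\phi=O(1/L)$ and $\Delta_N\phi=\Psi''+O(1/L)$. As $1/L=h^2$, Lemma \ref{lem:profile} gives
\[
\partial_t\phi\le\Delta_N\phi+F_{\mu_*-h}(\phi)-ch .
\]
Hence, for a small $c_1>0$, the function $\phi(n+t,\cdot)-s+c_1ht$ is a subsolution for $0\le t\le1$. Since $F_\mu\ge F_{\mu_*-h}$ on the cube, comparison shows that
\begin{equation}\label{eq:gain}
u\ge\phi(n,\cdot)-s\quad\text{implies}\quad S_1u\ge\phi(n+1,\cdot)-s+c_1h .
\end{equation}

Let $u_n=P_s\xi^-_n$. Goodness gives $u_0\ge\phi(0,\cdot)-s$. By Lemma \ref{lem:local}, the boundary condition has no effect on $B(0,26dL)$ at the end of a unit time step, except with probability $N^Ce^{-L}$. So Lemma \ref{lem:onestep} gives
\[
|u_{n+1}-S_1u_n|\le Cs\quad\text{on }B(0,25dL)\text{ for all }n<T,
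\]
except with probability $CL^{5d/2+4}N^{-1/16}$. This tends to $0$, because $(5d/2+4)/(125d)<1/16$. Now $s=h^2$, and $u_{n+1}\ge0\ge\phi$ outside $B(0,25dL)$. Induction using \eqref{eq:gain} gives $u_n\ge\phi(n,\cdot)$ for $1\le n\le T$.

In particular, \eqref{eq:dense} holds for $(\xi^-,\xi^+)$ on $B(0,9dL)$ at all integer times up to $T$. Also, $\Psi$ is monotone and $T/L\ge10dL$, so $\phi(T,x)\ge\Psi(|x-Lz'|-10dL)$ whenever $|z'|_\infty\le2$. This is the density requirement for goodness at $z'$.

\step{Step 2: Disagreements disappear.}
Let $G_j$ be the event that \eqref{eq:dense} holds for $(\xi^-,\xi^+)$ on $B(0,9dL)$ at the times $0,T_1,\ldots,jT_1$. Put
\[
e_j(x)=P\bigl(\xi^-_{jT_1}(x)\ne\xi^+_{jT_1}(x),\ G_j\bigr),\qquad r=\log^2N .
\]
Fix $|x|\le8dL$ and condition on the past at time $jT_1$. Replace both configurations outside $B(x,r)$ by $\one$ (by $\zero$ in the extinction case), and remove the boundary conditions. By Lemma \ref{lem:local}, this changes the states at $x$ a time $T_1$ later with probability at most $Ce^{-r}$. On $G_j$ the modified pair satisfies \eqref{eq:dense} everywhere: by monotonicity on $B(x,2r)$, and by the tail bound for $P_s$ elsewhere. Lemma \ref{lem:contract} therefore gives
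\[
e_{j+1}(x)\le\tfrac12\max_{|y-x|\le r}e_j(y)+Ce^{-r}.
\]

Iterate this $\min(j,\lceil r\rceil)$ times. The total displacement is $o(L)$, and $e_0=0$ on $B(0,2dL)$. We obtain $e_j(x)\le C2^{-r}$ for $|x|\le dL$ and all $j\le T/T_1$, and also for $|x|\le4dL$ when $jT_1=T$. The number of pairs $(x,j)$ is polynomial in $N$. So with probability tending to $1$, $\xi^-$ and $\xi^+$ agree on $B(0,dL)$ at all the times $jT_1$, and on $B(0,4dL)$ at time $T$. The latter ball contains $B(Lz',2dL)$ for $|z'|_\infty\le2$.

\step{Step 3: Intermediate times.}
Suppose there is a disagreement in $Q_0$ at a time in $[jT_1,(j+1)T_1]$. Trace it back until time $jT_1$ or until it leaves $B(0,30dL)$. On the event of Step 2, this gives an influence path in that time interval that meets $Q_0$ and leaves $B(0,dL)$. Such a path extends to the whole interval by following the stirring. Summing Lemma \ref{lem:local} over starting points and over $j$ shows that the probability of such a path is at most $N^Ce^{-L/2}$.
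\end{proof}

\subsection{Very Large Birth Rates}

Fix $N_0$ so large that, for all $N\ge N_0$, Proposition \ref{prp:fast} gives $\gamma\le\gamma_0(d,32d)$ and $h\le1/45$. Birth rates $\beta>(\eps N_0)^{-2}$ correspond to $N<N_0$ and need a separate argument.

\begin{PRP}\label{prp:large}
If $\eps$ is small enough, then for every $\beta>(\eps N_0)^{-2}$ condition $(*)$ holds with some $M$ and with $\gamma\le\gamma_0(d,M)$. Here a pair is good at $z$ if both configurations are full on a ball of fixed radius around $\ell z$.
\end{PRP}

\begin{proof}
Rescale so that the lattice is $N_0^{-1}\Z^d$ and the stirring rate is $N_0^2$. The birth rate is then larger than $1$, and the death rate is $(\eps N_0)^2$.

First consider birth rate $1$ and no deaths. This is the survival case with $N=N_0$ and $\mu=0$, and $\one$ is absorbing. Apply Propositions \ref{prp:fast} and \ref{prp:cone}(a) to a pair $(\eta,\one)$. We get $c\in(0,1)$ with the following property. If $\eta$ is full on $B(0,b)$, then with probability tending to $1$ as $b\to\infty$, the ball $B(0,c(b+t))$ is full at every time $t\ge0$.

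Take $\ell=cb/d$ and $T=3b/c$, and call a pair good at $z$ if it is full on $B(\ell z,b)$. On the event above, $Q_0$ stays full and $B(0,3b)$ is full at time $T$. These are the two requirements in ($*$). By Lemma \ref{lem:local} there is a constant $A$, independent of $b$, such that holding all sites outside $B(0,Ab)$ empty affects $B(0,3b)\times[0,T]$ with probability tending to $0$. This gives a range $M$ that does not depend on $b$. Fix $b$ so that the failure probability is at most $\gamma_0(d,M)/2$.

Additional birth marks preserve the conclusion, by monotonicity. For small $\eps$, the probability of any death mark in $B(0,Ab)\times[0,T]$ is at most $\gamma_0(d,M)/2$.
\end{proof}

\section{Extinction, Existence and Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $4\le\beta\le5$ we have $h\le C\eps^{1/(250d)}=o(\eps^a)$. For $\beta\ge5$ we have $\mu\le\mu_*-1/45$. So for small $\eps$, the value $\beta=\beta_*-\eps^a$ falls in the extinction case with $N\ge N_0$. Every $\beta\ge\beta_*+\eps^a$ either falls in the survival case with $N\ge N_0$ or is covered by Proposition \ref{prp:large}. In all these cases Proposition \ref{prp:cone} applies. In parts a and c below, constants may depend on $\eps$ and $\beta$. Let $\mathcal F_t$ be the filtration of the marks.

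\step{a. Extinction.}
By monotonicity we may take $\beta=\beta_*-\eps^a$. Let $\mathcal E$ be the event that every site is empty in $\bar\xi_t$ for all large $t$. Whatever the current configuration, a given large ball is empty one time unit later with probability at least some $c>0$. It is enough that each of its nests receives a death mark and that no birth or stirring mark touches it. Proposition \ref{prp:cone}(a), applied to $(\zero,\bar\xi)$ with $R=1$, now shows that $P(\mathcal E\mid\mathcal F_n)\ge c/2$ for all $n$. By L\'evy's $0$--$1$ law, $P(\mathcal E)=1$.

Let $\eta$ be finite and let $n$ be large. For any $z$, one of the points $z_0=z\pm\lfloor n/2\rfloor e_1$ has $|z_0|_\infty\ge n/2-1$. Then $(\zero,\eta)$ is good within distance $n/4+1$ of $z_0$. Proposition \ref{prp:cone}(a) with $R=\lfloor n/4\rfloor$ gives $P(\xi_t(x)\ne0)\le Ce^{-ct}$, uniformly in $x$. Sum this over $|x|\le At$ for a large constant $A$, and use Lemma \ref{lem:local} for the remaining sites. This proves (i).

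\step{b. The density.}
Fix $B$, and let $\beta_*+\eps^a\le\beta\le B$, so that $N\to\infty$ as $\eps\to0$. Apply Proposition \ref{prp:cone}(b) to $(\one,\one)$. With probability $1-o(1)$, uniformly in $n$, we have $P_s\bar\xi_{nT}\ge\Gamma(1/2)$ on $B(0,9dL)$. Modify this configuration outside $B(0,\log^2N)$ as in Step 2 of Proposition \ref{prp:fast}. Lemma \ref{lem:mf}(a) then gives, for fixed $t\ge1$,
\[
\Gamma(m_-(t))-o(1)\le E\bar\xi_{nT+t}(0)\le\Gamma(m_+(t))+o(1),
\]
with $m_\pm$ as in the proof of Lemma \ref{lem:contract}. Let $n\to\infty$, then $\eps\to0$, then $t\to\infty$. This proves (iii) uniformly for $\beta\le B$. The density is increasing in $\beta$ and $\rho(B)\to1$ as $B\to\infty$, so (iii) follows in full. In particular $\nu\ne\delta_\zero$ for all $\beta\ge\beta_*+\eps^a$ when $\eps$ is small.

\step{c. Complete convergence.}
Let $\beta\ge\beta_*+\eps^a$. Let $\mathcal C$ be the event that, for every $x$, $\xi_t(x)=\bar\xi_t(x)$ for all large $t$.

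A parental pair can fill a given large ball around it in unit time with probability at least some $c>0$. In the two-sex models, successive births suffice. In the one-sex model we alternate births with exchanges, which can realize any permutation of a finite box. By Proposition \ref{prp:cone}(a),
\[
P(\mathcal C\mid\mathcal F_t)\ge c/2\quad\text{whenever $\xi_t$ contains a parental pair.}
\]
A parental pair is present during a time interval just before any birth. So on $\Omega_\infty$ this bound holds at arbitrarily large rational times. By L\'evy's $0$--$1$ law, $\Omega_\infty\subset\mathcal C$ almost surely.

A particle that is present at $x$ at time $t$, when there has been no birth since time $u$, has avoided all death marks during $[u,t]$. Hence
\begin{equation}\label{eq:die}
P(\xi_t(x)\ne0,\ \Omega_\infty^c)\to0 .
\end{equation}

Next, for any event $E$ and any local function $g$,
\begin{equation}\label{eq:mix}
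E\bigl(g(\bar\xi_t)1_E\bigr)\to P(E)\,\nu(g).
\end{equation}
By approximation we may assume $E\in\mathcal F_u$. The process restarted from $\one$ at time $u$ is independent of $E$ and dominates $\bar\xi$. Both converge in law to $\nu$, so they agree on any finite set with probability tending to $1$. This proves \eqref{eq:mix}.

Combining $\Omega_\infty\subset\mathcal C$ with \eqref{eq:die} and \eqref{eq:mix} gives
\[
Eg(\xi_t)\to P(\Omega_\infty)\nu(g)+P(\Omega_\infty^c)g(\zero),
\]
which is the convergence in (ii). Apply \eqref{eq:die} and \eqref{eq:mix} to $E=\mathcal C\setminus\Omega_\infty$, and use $\nu\ne\delta_\zero$. This shows $P(E)=0$. So $P^\eta(\Omega_\infty)=P^\eta(\mathcal C)$, which is positive if $\eta$ contains a parental pair.

Integrating the convergence statement against a stationary distribution shows that it is a mixture of $\nu$ and $\delta_\zero$. Finally, $\nu$ conditioned on $\{\xi\ne\zero\}$ is stationary, so it is dominated by $\nu$. Comparing densities gives $\nu(\{\zero\})=0$. This completes the proof of (ii).
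\end{proof}

\section*{Bibliography}

\bib{Cox and Perkins 2014} A complete convergence theorem for voter model perturbations. J.~T. Cox and E.~A. Perkins. Ann. Appl. Probab. 24 (2014), 150--197.

\bib{Dirr et al.\ 2010} Lipschitz percolation. N. Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd and M. Scheutzow. Electron. Commun. Probab. 15 (2010), 14--21.

\bib{Durrett 1992} Multicolor particle systems with large threshold and range. R. Durrett. J. Theoret. Probab. 5 (1992), 127--152.

\bib{Durrett 2009} Coexistence in stochastic spatial models. R. Durrett. Ann. Appl. Probab. 19 (2009), 477--496.

\bib{Durrett 2026} Discontinuous phase transitions in the one-dimensional pair and triplet creation processes. R. Durrett. arXiv:2608.29878.

\bib{Durrett and M{\o}ller 1991} Complete convergence theorem for a competition model. R. Durrett and A.~M. M{\o}ller. Probab. Theory Related Fields 88 (1991), 121--136.

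\bib{Durrett and Neuhauser 1994} Particle systems and reaction-diffusion equations. R. Durrett and C. Neuhauser. Ann. Probab. 22 (1994), 289--333.

\bib{Fife and McLeod 1977} The approach of solutions of nonlinear diffusion equations to travelling front solutions. P.~C. Fife and J.~B. McLeod. Arch. Rational Mech. Anal. 65 (1977), 335--361.

\bib{Grimmett and Holroyd 2010} Plaquettes, spheres, and entanglement. G.~R. Grimmett and A.~E. Holroyd. Electron. J. Probab. 15 (2010), 1415--1428.

\bib{Volpert et al.\ 1994} Traveling wave solutions of parabolic systems. A.~I. Volpert, Vit.~A. Volpert and Vl.~A. Volpert. Translations of Mathematical Monographs 140, American Mathematical Society, 1994.

\bib{Yu 2005} Equilibrium states of two stochastic models in mathematical ecology. F. Yu. Ph.D. thesis, University of British Columbia, 2005. arXiv:math/0703135.

\bib{Yu 2007} Stationary distribution for dioecious branching particle systems with rapid stirring. F. Yu. arXiv:0710.5404.

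\end{document}
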